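\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\LARGE Convergence rates and saturation\\[2mm]
of moment conditions for eigenstates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Positivity and the algebraic eigenvalue equation, imposed on moments up to
  order $2K$, restrict the energy of a quantum system to an allowed set. For
  every polynomial potential with a positive definite leading part, in any
  dimension, this set is shown here to lie within $e^{-cK}$ of the spectrum
  in each bounded energy range. Stretched exponential bounds are derived for
  larger classes of potentials, including Yang--Mills matrix models with flat
  directions. In one dimension, an eigenvalue is fixed exactly at finite order
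  if and only if its eigenstate saturates a higher-order uncertainty relation,
  which happens precisely when the wave function is a polynomial times the
  exponential of a polynomial. Every other eigenvalue is surrounded by an
  allowed interval of length at least $e^{-CK}$. The exponential rate is
  therefore optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

A state on an algebra of observables is a normalized positive linear
functional $\omega$. It is an eigenstate of a Hamiltonian $H$ with eigenvalue
$\lambda$ if $\omega(A(H-\lambda))=0$ for all $A$. Bojowald, Guglielmon and van
Kuppeveld \cite{BGK} used these conditions to derive the spectrum of the
harmonic oscillator from moments, without wave functions. They found that each
eigenstate saturates a higher-order uncertainty relation, and they treated
the quartic oscillator in perturbation theory. Any calculation of this kind
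uses finitely many moments. The purpose of this article is to determine,
without perturbation theory, how much of the spectrum they capture.

Let ${\cal A}$ be the $*$-algebra generated by $d$ canonical pairs with
$[q_j,p_k]=\ii\delta_{jk}$, and let ${\cal A}_K$ be its subspace of degree at
most $K$. We consider
\begin{equation}
 H=p^2+V(q)\,,
\end{equation}
where $V$ is a real polynomial of degree $2m\geq2$ that is bounded below. An
{\em eigenstate of order $K$} with real energy $\lambda$ is a linear functional
on ${\cal A}_{2K}$ such that
\begin{equation}\label{Def}
 \omega(1)=1\,,\qquad \omega(A^*A)\geq0\quad(A\in{\cal A}_K)\,,\qquad
 \omega(A(H-\lambda))=0\quad(A\in{\cal A}_{2K-2m})\,.
\end{equation}
The second condition is the generalized uncertainty principle $M_{K/2}\geq0$
of \cite{BGK}. We write $\Sigma_K$ for the set of all $\lambda$ for which
(\ref{Def}) has a solution.

The harmonic oscillator, $H=p^2+q^2=2a^*a+1$, gives a simple example
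\cite{BGK,AMY}. With $x=(\lambda-1)/2$, the conditions imply
\begin{equation}
 0\leq\omega(a^{*k}a^k)=x(x-1)\cdots(x-k+1)\qquad(k\leq K)\,.
\end{equation}
Below $x=K-1$, only non-negative integers survive, and each of them saturates
one of the inequalities. For other potentials even convergence is not obvious,
because positive functionals on ${\cal A}$ need not come from density matrices
\cite{Paradox}, and positive polynomials in several variables need not be sums
of squares.

Positivity of moments has been used for eigenvalue bounds since \cite{Handy},
and the system (\ref{Def}) is now known as the quantum-mechanical bootstrap
\cite{HHK}. Numerical studies suggest that allowed intervals shrink
exponentially \cite{BH,BDDJK}. (Exponential convergence has been proved in
\cite{BG} for a different, asymptotic scheme for matrix integrals.) Spurious
solutions at low order have been constructed in \cite{Keren,KZ}. The closest
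result to ours is due to Zhou and Keren \cite{ZK}. They proved that solutions
of (\ref{Def}) at fixed energy approach physical states as $K\to\infty$,
assuming sum-of-squares certificates for confinement and for bounds on the
derivatives of $V$. Their proof uses compactness and gives no rate, and they
name error estimates and weaker hypotheses as remaining problems. As for
exactness at finite order, Aikawa and Morita \cite{AM} showed that it holds
for shape-invariant potentials and proposed it as a test of solvability.

Our main result is an error estimate. It applies if one of the following
conditions holds, with constants $c_0\geq0$ and $c_1>0$. Each condition defines
an exponent $\ell\leq m$.
\begin{itemize}
\item[(I)] The part of $V$ of degree $2m$ is positive for $q\neq0$. Here
  $\ell=m$.
\item[(II)] For some integers $\nu\geq0$ and $\ell\geq1$, the polynomial
  $(1+|q|^2)^{\nu}(V+c_0-c_1|q|^{2\ell})$ is a sum of squares.
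\item[(III)] For each $j$ and both signs, $H+c_0\pm c_1q_j$ is a sum of
  elements $A^*A$. Here $\ell=1/2$.
\end{itemize}
{\em For every $\lambda_*>0$ there are $c>0$ and $K_0$ such that each
$\lambda\in\Sigma_K$ with $|\lambda|\leq\lambda_*$ and $K\geq K_0$ obeys}
\begin{equation}\label{Main}
 |\lambda-E|\leq\exp(-cK^{\ell/m})
\end{equation}
{\em for some eigenvalue $E$ of $H$.} Expectation values obey a corresponding
estimate, (\ref{MainA}) below. In case (I) the convergence is exponential and
no certificate has to be assumed. Case (II) contains all potentials of
\cite{ZK}, whose confinement hypothesis alone implies (II) with $\nu=0$ and
$\ell=1$. Case (III) includes potentials that vanish along unbounded valleys.

Our second result explains the role of saturation. {\em Let $d=1$, let $E$ be
an eigenvalue with eigenfunction $\psi$, and let $I$ be a compact neighborhood
of $E$ containing no other eigenvalue. Then the following are equivalent:
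{\rm (a)} $\psi$ saturates a non-trivial higher-order uncertainty relation;
{\rm (b)} $\psi=Pe^{-\Phi}$ with polynomials $P$ and $\Phi$;
{\rm (c)} $\Sigma_K\cap I=\{E\}$ for all large $K$. If they fail, there are
$0<c<C$ such that, for all large $K$,}
\begin{equation}\label{Width}
 [E-e^{-CK},E+e^{-CK}]\;\subset\;\Sigma_K\cap I\;\subset\;
 [E-e^{-cK},E+e^{-cK}]\,.
\end{equation}
We derive (\ref{Main}) in Section~\ref{s:Rate}. Saturating states are defined
and analyzed in Section~\ref{s:Sat}, and all other states in
Section~\ref{s:Anh}.

\section{Eigenvalues from finitely many moments}
\label{s:Rate}

We will turn a solution of (\ref{Def}) into an operator $X$ on
$L^2({\mathbb R}^d)$ for which $(H-\lambda)X$ is very small. To this end we
bound the moments, use them to form a Taylor polynomial for the characteristic
function of the state, and show that this polynomial has already decayed
before the Taylor approximation fails. It can then be cut off with little
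error.

\subsection{Notation}

We write $s=|q|^2$. Constants $c,C>0$ may change from line to line, while
labelled constants are fixed. They may depend on $V$, on the data in (I)--(III)
and on $\lambda_*$, but not on $K$, $\lambda$ or $\omega$. The order $K$ is
always assumed to be large. A {\em word} $W$ is a product of $a$ positions and
$b$ momenta in any ordering. It has length $|W|=a+b$ and weight $[W]=a+mb$.

Positivity makes $\omega$ Hermitian. We denote $A\in{\cal A}_K$ by $A\Omega$
when we view it as a vector for the semidefinite product
$\langle A\Omega,B\Omega\rangle=\omega(A^*B)$. The following rules hold as long
as all vectors involved have degree at most $K$. First,
$\|A(H-\lambda)\Omega\|=0$. Second, for $Y=Y^*$ and any vector $w$,
\begin{equation}\label{One}
 \langle w,f(Y)w\rangle\leq\langle w,g(Y)w\rangle
\end{equation}
if the real polynomials $f$ and $g$ obey $f\leq g$ on ${\mathbb R}$, because
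$g-f$ is then a sum of squares. For $Y=s$ it suffices that $f\leq g$ on
$[0,\infty)$, because then $g-f=\sigma_0+s\sigma_1$ with sums of squares
$\sigma_0$ and $\sigma_1$. Applying (\ref{One}) to Young's inequality gives
H\"older's inequalities,
\begin{equation}\label{Holder}
 \|Y^jw\|\leq\|w\|^{1-j/k}\|Y^kw\|^{j/k}\,,\qquad
 \omega((1+s)^j)\leq\omega((1+s)^k)^{j/k}\qquad(j\leq k)\,.
\end{equation}
Third, expanding $s^{|\alpha|}$ and $(p^2)^2$ in monomials shows that
\begin{equation}\label{Mono}
 \|q^{\alpha}w\|^2\leq\langle w,s^{|\alpha|}w\rangle\,,\qquad
 \|p_ip_jw\|\leq\|p^2w\|\,.
\end{equation}
Finally, for a real polynomial $f(q)$, the relation $[f,[f,H]]=-2|\nabla f|^2$
implies
\begin{equation}\label{IMS}
 \omega(f(H-\lambda)f)=\omega(|\nabla f|^2)\,.
\end{equation}

We also use standard facts about the operator $H$ on $L^2({\mathbb R}^d)$
\cite{CFKS,Agmon}. It is essentially self-adjoint and obeys $H\geq c|q|-C$. (In
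case (III), this bound follows from the IMS localization formula for a
partition into a ball and cones around the coordinate half-axes.) Its spectrum
is therefore discrete. Its eigenfunctions are real analytic and decay
exponentially with all their derivatives, so that every eigenvalue belongs to
every $\Sigma_K$.

\subsection{Recurrence inequalities}

\subsubsection{Position moments}

We first show that there is a $C_0\geq1$ such that
\begin{equation}\label{Pos}
 \omega(s^k)\leq\left(C_0k^{1/(\ell+1)}\right)^{2k}\qquad(1\leq k\leq K/4)\,.
\end{equation}
Bounds of this form were derived from (\ref{IMS}) in \cite{ZK}, under the
hypotheses made there.

Case (I) reduces to case (II). For small $c_1$ and large $c_0$, the
homogenization of $V+c_0-c_1s^m$ is a positive definite form in $d+1$
variables. By Reznick's theorem \cite{Reznick}, such a form becomes a sum of
squares when multiplied by a sufficiently high power of the squared Euclidean
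norm. Setting the extra variable equal to one gives (II) with $\ell=m$.

In case (II), take $f=(1+s)^j$ with $j=k+\nu$. Then $f^2(V+c_0-c_1s^{\ell})$ is
a sum of squares, and dropping the kinetic term in (\ref{IMS}) gives
\[
 c_1\omega(f^2s^{\ell})\leq(c_0+\lambda_*)\,\omega(f^2)
 +4j^2\omega((1+s)^{2j-1})\,.
\]
Put $x=\omega((1+s)^{2j+\ell})^{1/(2j+\ell)}$. Using
$s^{\ell}\geq2^{1-\ell}(1+s)^{\ell}-1$ and (\ref{Holder}), we obtain
\[
 2^{1-\ell}c_1x^{\ell+1}\leq(c_0+c_1+\lambda_*)x+4j^2\,.
\]
Thus $x\leq Ck^{2/(\ell+1)}$, and $\omega(s^k)\leq x^k$ proves (\ref{Pos}).

In case (III), put $y=q_j$, $x=\omega(y^{2k+2})^{1/(2k+2)}$ and
$f_{\pm}=y^k(y\pm x)$. Equation (\ref{IMS}) gives
$\pm c_1\omega(yf_{\pm}^2)\leq\omega((f_{\pm}')^2)
+(c_0+\lambda_*)\omega(f_{\pm}^2)$. Odd moments cancel in the sum of these two
inequalities, and (\ref{Holder}) leads to
\[
 c_1x^3\leq(k+1)^2+(c_0+\lambda_*)x^2\,.
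\]
Hence $\omega(q_j^{2k})\leq(Ck^{2/3})^{2k}$. Since
$\omega(q^{2\beta}(q_i^2-q_j^2)^2)\geq0$, the moment $\omega(q^{2\alpha})$ is a
convex function of $\alpha_i$ when $\alpha_i+\alpha_j$ and the other exponents
are fixed. Its maximum over $|\alpha|=k$ is therefore attained at a pure power.
It follows that $\omega(s^k)\leq d^k\max_j\omega(q_j^{2k})$, which proves
(\ref{Pos}) with $\ell=1/2$.

\subsubsection{Momentum moments}

The eigenvalue equation converts position bounds into bounds on all words. We
will need this step twice and therefore include a real polynomial $G(s)$. Let
$R\geq1$, and let $r\leq R^{m+1}$ be an integer with $r+2\deg G+2m\leq K$.
Assume that
\begin{equation}\label{Hyp}
 \omega\left(s^aG^{(j)}(s)^2\right)\leq\Gamma^2R^{2a+2(m-1)j}
 \qquad(a+j\leq r)\,.
\end{equation}
We claim that, with $C$ independent of $G$, $\Gamma$, $R$ and $r$,
\begin{equation}\label{Concl}
 \|WG\Omega\|\leq\Gamma(CR)^{[W]}\qquad(2m|W|\leq r)\,.
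\end{equation}

Let ${\cal F}_t$ be the convex hull of the polynomials
$\pm R^{-|\alpha|-(m-1)j}q^{\alpha}G^{(j)}(s)$ with $|\alpha|+j\leq t$. For
$t\leq r$ we have $\alpha_i\leq R^{m+1}$, and therefore
\begin{equation}\label{Incl}
 \partial_i{\cal F}_t\subset3R^m{\cal F}_{t+2}\,,\qquad
 (V-\lambda){\cal F}_t\subset CR^{2m}{\cal F}_{t+2m}\,.
\end{equation}
Let $M_b(t)$ be the maximum of $\|p^{\beta}f\Omega\|$ over $|\beta|=b$ and
$f\in{\cal F}_t$. By (\ref{Mono}) and (\ref{Hyp}), $M_0(t)\leq\Gamma$ for
$t\leq r$. Equation (\ref{IMS}) gives
\[
 \sum_i\|p_if\Omega\|^2\leq\sum_i\|(\partial_if)\Omega\|^2
 +\|f\Omega\|\,\|(V-\lambda)f\Omega\|\,,
\]
so that $M_1(t)\leq C\Gamma R^m$ for $t+2m\leq r$. For higher orders we use the
identity
\[
 p^2f=f(H-\lambda)-(V-\lambda)f+(\nabla^2f)-2\ii\sum_ip_i(\partial_if)\,.
\]
Multiplying by $p^{\beta}$ on the left and using (\ref{Mono}) and
(\ref{Incl}), we find
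\[
 M_{b+2}(t)\leq CR^{2m}M_b(t+2m)+9dR^{2m}M_b(t+4)+6dR^mM_{b+1}(t+2)\,.
\]
Induction yields $M_b(t)\leq\Gamma(C'R^m)^b$ for $t+2mb\leq r$, if $C'\geq1$
covers the case $b=1$ and obeys $C'^2\geq C+9d+6dC'$.

In a general word with $a$ positions and $b$ momenta, we move all momenta to
the left. There are at most $\binom{b}{j}a^j$ terms with $j$ contractions, and
their weight is lower by $(m+1)j$. Because $a\leq R^{m+1}$, their sum costs at
most a factor $2^b$. This proves (\ref{Concl}).

As a first application, take $G=\Gamma=1$, $r=2mk$ and $R=C_0r^{1/(\ell+1)}$.
Then (\ref{Pos}) implies, with some $C_1\geq1$,
\begin{equation}\label{Words}
 \|W\Omega\|\leq\left(C_1k^{1/(\ell+1)}\right)^{[W]}
 \qquad(|W|\leq k\leq K/8m)\,.
\end{equation}

\subsection{Localization}

If $\ell<m$, the bound (\ref{Words}) is too weak to control translations over
large distances. We therefore localize $\Omega$ to a region of radius about
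$L$, where $L$ is defined by $K=C_KL^{m+m/\ell}$. We introduce the integers
\begin{equation}\label{Par}
\begin{gathered}
 n=\lceil L^{m+1}\rceil\,,\qquad r=8mn\,,\qquad
 J=\lceil C_JL^{m/\ell-1}\rceil\,,\\
 N=\lceil C_NL^{m+m/\ell}\rceil\,,\qquad k=\lfloor\theta L^{\ell+1}\rfloor\,.
\end{gathered}
\end{equation}
The constants $C_J\geq5$, $C_N\geq1$ and $0<\theta\leq1$ will be chosen in this
order, independently of $C_K$. Note that $k\leq\theta n$ and $n\leq N$. All
vectors used below have degree at most $C(Jr+N)\leq C'L^{m+m/\ell}$. We fix
$C_K$ last, so large that every degree restriction stated above is met. Then
\begin{equation}\label{kK}
 k\geq cK^{\ell/m}\,.
\end{equation}
A quantity will be called {\em negligible} if it is bounded by $CL^Ce^{-k}$
for large $L$. Here $C$ and the threshold for $L$ may depend on fixed algebra
elements that appear in the quantity.

\subsubsection{A polynomial cut-off}

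Let $u=\sqrt{s}/L$, $\Theta=\max(1,2u/J)$ and
\[
 \phi(z)=\sum_{j=0}^{J-1}\frac{(-1)^jz^{2j}}{(2j+1)!}\,.
\]
This polynomial obeys
\begin{align}
 1-u^2/3\leq\phi(u)^2&\leq1 &&(0\leq u\leq J/2)\,,\label{phi1}\\
 (1+u)|\phi(z)|&\leq11\,\Theta^{3J} &&(z\in{\mathbb C},\ |z-u|\leq1)\,.
 \label{phi2}
\end{align}
For $u\leq2$, (\ref{phi1}) holds because the series alternates with decreasing
terms. For $2\leq u\leq J/2$ it follows from
$|u\phi(u)-\sin u|\leq u^{2J+1}/(2J+1)!\leq1$. In the strip
$|{\rm Im}\,z|\leq1$, Taylor's theorem gives
$|\phi(z)|\leq e\min(1,1/|z|)+e|z|^{2J}/(2J+1)!$. The left-hand side of
(\ref{phi2}) is thus at most $3e+e(e(1+u)/2J)^{2J+1}$, and
$e(1+u)/2J\leq\Theta$ for $J\geq5$.

We sharpen $\phi^2$ by the usual binomial amplification,
\begin{equation}
 G(s)=\sum_{i=r}^{2r}\binom{2r}{i}\phi(u)^{2i}\left(1-\phi(u)^2\right)^{2r-i}\,,
\end{equation}
which is a polynomial in $s$ of degree less than $4Jr$. For $u\leq J/2$,
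(\ref{phi1}) implies $0\leq G\leq1$ and
$1-G\leq\min(1,(4u^2/3)^r)\leq(4u^2)^k$. If $\zeta$ is complex with
$|\zeta-s|\leq L^2$, one square root of $\zeta/L^2$ lies within distance one of
$u$. Then (\ref{phi2}) implies
$|G(\zeta)|\leq C^r(1+u)^{-2r}\Theta^{12Jr}$. Cauchy's estimate bounds
$G^{(j)}(s)$ by the same expression times $j!L^{-2j}$, and this factor is at
most $(16mL^{m-1})^j$ for $j\leq r$. In terms of the polynomial
$\tau(s)=(2u/J)^{24Jr}$, we obtain for all $s\geq0$
\begin{equation}\label{G}
\begin{gathered}
 G^2\leq1+C^r\tau\,,\qquad (1-G)^2\leq(4s/L^2)^{2k}+C^r\tau\,,\\
 s^a(G^{(j)})^2\leq C^rL^{2a+2(m-1)j}(1+\tau)\qquad(a+j\leq r)\,,
\end{gathered}
\end{equation}
where $C$ depends only on $m$. By (\ref{One}), we may take expectation values
of these inequalities.

\subsubsection{The localized vector}

According to (\ref{Pos}),
\[
 \omega(\tau^2)\leq\left(\frac{2C_0(24Jr)^{1/(\ell+1)}}{JL}\right)^{48Jr}\,.
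\]
The fraction is at most $CC_J^{-\ell/(\ell+1)}$ by (\ref{Par}). We can
therefore fix $C_J$ such that $C^r\omega(\tau^2)^{1/2}\leq e^{-r}$, with the
constant $C$ of (\ref{G}).

Define $v=G\Omega$. The last inequality in (\ref{G}) gives (\ref{Hyp}) with
$R=4mL$ and $\Gamma=C^r$. Hence, for some $C_2\geq1$,
\begin{equation}\label{Wv}
 \|Wv\|\leq C_2^nL^{[W]}\qquad(|W|\leq4n)\,.
\end{equation}
The first inequality in (\ref{G}) gives
$\|q_j^iv\|^2\leq\omega(s^i)+\omega(s^{2i})^{1/2}$, and in particular
$\|v\|\leq2$. Using (\ref{Pos}) for positions, and (\ref{Holder}) with
(\ref{Wv}) for momenta, we find
\begin{equation}\label{Low}
 \|q_j^iv\|\leq2\left(C_3k^{1/(\ell+1)}\right)^i\,,\qquad
 \|p_j^iv\|\leq2(C_2L^m)^i\qquad(i\leq k)\,,
\end{equation}
with $C_3=2C_0$. The second inequality in (\ref{G}) gives, for small $\theta$,
\[
 \|v-\Omega\|^2\leq\left(2C_0(2\theta)^{1/(\ell+1)}\right)^{4k}+e^{-r}
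 \leq2e^{-4k}\,.
\]
Now let $B\in{\cal A}$ be fixed and non-constant, and put $Y=B^*B$. With
$t=\lfloor n/\deg Y\rfloor$, (\ref{Wv}) implies $\|Y^tv\|\leq(CL^m)^n$, so that
$\|Yv\|\leq CL^C$ by (\ref{Holder}). Since
$\|B(v-\Omega)\|^2\leq\|v-\Omega\|\,\|Y(v-\Omega)\|$, we conclude that
\begin{equation}\label{Close}
 \|B(v-\Omega)\|\ \mbox{ is negligible for every fixed }B\,.
\end{equation}

\subsection{Reconstruction}

\subsubsection{Truncated exponentials}

For $\xi,\eta\in{\mathbb R}^d$, define
\[
 S_t=\sum_{j=0}^t\frac{(\ii\eta\cdot p)^j}{j!}\,,\qquad
 U_t=\sum_{j=0}^t\frac{(\ii\xi\cdot q)^j}{j!}\,.
\]
They obey the exact relations
\begin{equation}\label{Comm}
 [q_j,S_t]=-\eta_jS_{t-1}\,,\qquad [p_j,U_t]=\xi_jU_{t-1}\,.
\end{equation}
We restrict $(\xi,\eta)$ to the box ${\cal B}$ given by
$|\xi_j|\leq\gamma L^m$ and $|\eta_j|\leq\delta L$. Here
$\gamma=2e(C_2+C_1^m)$, and $\delta$ is defined by $2ed\delta=(eC_2)^{-2}$. For
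$|W|\leq n$ we then have
\begin{align}
 \|(\eta\cdot p)^tWv\|/t!&\leq e^{-n}L^{[W]} &&(n/2\leq t\leq3n)\,,
 \label{Rem1}\\
 \|(\xi\cdot q)^tW\Omega\|/t!&\leq e^{-n}L^{[W]} &&(N/2\leq t\leq3N)\,.
 \label{Rem2}
\end{align}
Indeed, (\ref{Wv}) and $t!\geq(t/e)^t$ bound the first expression by
$C_2^n(2ed\delta)^tL^{[W]}$. For the second, put $L'=C_1(4N)^{1/(\ell+1)}$ and
$\epsilon=L^mL'/N\leq4C_1C_N^{-\ell/(\ell+1)}$. By (\ref{Words}), it is at most
$(2ed\gamma\epsilon)^t(L')^{[W]}$. Moreover,
$(L'/L)^{[W]}\leq e^{mnL'/L}\leq e^{2m\epsilon N}$. We obtain (\ref{Rem2}) by
fixing $C_N$ so large that $(2ed\gamma\epsilon)^{1/2}e^{2m\epsilon}\leq1/e$.

For real $x$, the Taylor polynomial of $e^{\ii x}$ of degree $t$ has squared
modulus at most $2+2x^{2t+2}/((t+1)!)^2$. By (\ref{One}), any vector $w$ obeys
\begin{equation}\label{Unit}
 \|S_t^*w\|\leq2\|w\|+\frac{2\|(\eta\cdot p)^{t+1}w\|}{(t+1)!}\,,\qquad
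 \|U_tw\|\leq2\|w\|+\frac{2\|(\xi\cdot q)^{t+1}w\|}{(t+1)!}\,.
\end{equation}
These inequalities take the place of unitarity.

\subsubsection{Characteristic function}

Consider the polynomial
\begin{equation}
 F(\xi,\eta)=\langle v,S_nU_N\Omega\rangle\,.
\end{equation}
Applying (\ref{Comm}) $k$ times gives
\begin{align*}
 |\eta_j|^k|F|&\leq\sum_{i=0}^k\binom{k}{i}\|S_{n+k}^*q_j^iv\|\,
 \|U_Nq_j^{k-i}\Omega\|\leq36\,(2\theta'L)^k\,,\\
 |\xi_j|^k|F|&\leq\sum_{i=0}^k\binom{k}{i}\|S_n^*p_j^iv\|\,
 \|U_{N+k}p_j^{k-i}\Omega\|\leq36\left((C_2+C_1^m)L^m\right)^k\,,
\end{align*}
where $\theta'=\max((C_1+C_3)\theta^{1/(\ell+1)},e^{-1/\theta})$. In the last
steps we have used (\ref{Words}), (\ref{Low}), (\ref{Rem1})--(\ref{Unit}) and
$e^{-n}\leq e^{-i/\theta}$ for $i\leq k$. We fix $\theta$ so small that also
$4e\theta'\leq\delta$. Then
\begin{equation}\label{Decay}
 |F|\leq36e^{-k}\qquad\mbox{on }{\cal B}\setminus\tfrac12{\cal B}\,.
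\end{equation}

Derivatives need no separate estimate. By Markov's inequality, a partial
derivative increases the supremum of a polynomial of degree $D$, on a box with
sides of length at least one, by at most a factor $2D^2$. Our polynomials have
degree at most $CL^C$. Fixed differential operators with polynomial
coefficients therefore preserve negligibility, both on ${\cal B}$ and on the
shell in (\ref{Decay}), which is a finite union of boxes.

For fixed $A,B\in{\cal A}$, let $F_{B,A}=\langle Bv,S_nU_NA\Omega\rangle$.
Replacing $S_n$ by $S_{n-1}$ or $U_N$ by $U_{N-1}$ changes this function
negligibly, by (\ref{Close}) and (\ref{Rem1})--(\ref{Unit}). With $\simeq$
denoting equality up to a polynomial that is negligible on ${\cal B}$,
(\ref{Comm}) implies
\begin{equation}\label{Rules}
\begin{aligned}
 F_{B,q_jA}&\simeq-\ii\partial_{\xi_j}F_{B,A}\,,&
 F_{B,p_jA}&\simeq(-\ii\partial_{\eta_j}-\xi_j)F_{B,A}\,,\\
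 F_{p_jB,A}&\simeq-\ii\partial_{\eta_j}F_{B,A}\,,\qquad&
 F_{q_jB,A}&\simeq(-\ii\partial_{\xi_j}-\eta_j)F_{B,A}\,.
\end{aligned}
\end{equation}

We compare these rules with those for an operator $X$ on $L^2({\mathbb R}^d)$
whose kernel is a Schwartz function. Its characteristic function
\[
 \chi_X(\xi,\eta)=\tr\left(e^{\ii\eta\cdot p}e^{\ii\xi\cdot q}X\right)
 =\int e^{\ii\xi\cdot x}X(x,x-\eta)\,{\rm d}x
\]
is a partial Fourier transform. Every Schwartz function arises in this way, and
the Hilbert--Schmidt norm is $\|X\|_2=(2\pi)^{-d/2}\|\chi_X\|_{L^2}$. The
functions $\chi_{AXB^*}$ obey (\ref{Rules}) exactly.

Let $0\leq\kappa\leq1$ be smooth, supported in ${\cal B}$ and equal to one on
$\frac12{\cal B}$, with derivatives bounded uniformly in $L$. We define $X$ by
$\chi_X=\kappa F$. Terms with derivatives of $\kappa$ are negligible by
(\ref{Decay}), and (\ref{Rules}) then shows that $\chi_{AXB^*}-\kappa F_{B,A}$
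is negligible. We bound $F_{B,A}$ by (\ref{Unit}) and (\ref{Close}) and
integrate over ${\cal B}$, whose volume is at most $CL^C$. We also evaluate at
the origin with $B=1$. The results are
\begin{equation}\label{X}
 \|AXB^*\|_2\leq CL^C\left(\|A\Omega\|\,\|B\Omega\|+e^{-k}\right)\,,\qquad
 |\tr(AX)-\omega(A)|\leq CL^Ce^{-k}\,.
\end{equation}
In particular, $\|(H-\lambda)X\|_2$ and $\|X(H-\lambda)\|_2$ are negligible.

\subsubsection{Eigenvalues}

It remains to show that $X$ itself is not small. For fixed $A$, let $\Lambda$
be a power of $1+q^2+p^2$ such that $\Lambda^{-1}A\Lambda^{-1}$ is
Hilbert--Schmidt. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{Interp}
 |\tr(AY)|^2\leq C\|\Lambda Y\Lambda\|_2^2
 \leq C\|Y\|_2\,\|\Lambda^2Y\Lambda^2\|_2
\end{equation}
for any $Y$ with a Schwartz kernel. For $A=1$ and $Y=X$, the left-hand side is
close to one, and the last factor is at most $CL^C$ by (\ref{X}) and
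(\ref{Words}). Thus $\|X\|_2\geq cL^{-C}$. The spectral theorem now implies
\begin{equation}
 {\rm dist}(\lambda,{\rm spec}\,H)\leq\frac{\|(H-\lambda)X\|_2}{\|X\|_2}
 \leq CL^Ce^{-k}\,.
\end{equation}
Together with (\ref{kK}), this proves (\ref{Main}).

\subsubsection{Expectation values}

Let $E$ be the eigenvalue nearest to $\lambda$, with spectral projection
$\Pi$. The rest of the spectrum has distance at least $c$ from $\lambda$.
Therefore,
\[
 Y=X-\Pi X\Pi=(1-\Pi)X+\Pi X(1-\Pi)
\]
has negligible Hilbert--Schmidt norm. Since $\Lambda^2\Pi$ is bounded,
(\ref{Interp}) gives $|\tr(AY)|\leq CL^Ce^{-k/2}$. The operator
$\rho=\Pi X\Pi/\tr(\Pi X\Pi)$ has unit trace, is supported on the eigenspace,
and by (\ref{X}) obeys
\begin{equation}\label{MainA}
 |\omega(A)-\tr(A\rho)|\leq\exp(-cK^{\ell/m})\qquad(K\geq K_0(A))
\end{equation}
for every $A\in{\cal A}$, with $c$ independent of $A$. If $E$ is
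non-degenerate, $\rho=\Pi$ is the exact eigenstate.

If $E$ is degenerate, $\rho$ approaches the set of density matrices. To see
this, suppose that $\sigma=\sum\sigma_{ij}|\psi_i\rangle\langle\psi_j|$,
expanded in a basis of the eigenspace, obeys $\tr(B^*B\sigma)\geq0$ for all
$B\in{\cal A}$. The choice $B=f(q)D(p)$ gives $\int|f|^2h\,{\rm d}x\geq0$ with
$h=\sum\sigma_{ij}(D\psi_i)\overline{D\psi_j}$. Since $h$ decays exponentially,
polynomials are dense in $L^2(|h|{\rm d}x)$, and so $h\geq0$. By analyticity,
the vector with components $D\psi_i(0)$ takes all values as $D$ varies. Hence
$\sigma\geq0$. By (\ref{MainA}), this argument applies to every limit point of
$\rho/\|\rho\|_2$ as $K\to\infty$. All such limit points have positive trace.
Thus $\rho$ stays bounded, and its limit points are density matrices.

\subsection{Application to flat directions}

The potential $V=q_1^2q_2^2$ vanishes on both axes, but it confines through
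transverse zero-point energy \cite{Simon}. This mechanism has the algebraic
form
\[
 H\pm q_1=p_1^2+(p_2\pm\ii q_1q_2)^*(p_2\pm\ii q_1q_2)\,,
\]
which is condition (III). More generally, let $Q_1,Q_2,\ldots$ be finitely
many variables, at least two, in a compact semisimple Lie algebra, and let
$V=\sum_{i<j}|[Q_i,Q_j]|^2$. For $i\neq j$ and a Lie algebra element $T$ with
$\|{\rm ad}_T\|\leq1$, put $Z=[T,[Q_i,Q_j]]$. Then $V-|Z|^2$ is a sum of
squares, and
\[
 \sum_a(p_j^a+\ii Z^a)^*(p_j^a+\ii Z^a)
 =p_j^2+|Z|^2+\tr({\rm ad}_T\,{\rm ad}_{Q_i})\,.
\]
The Killing form is non-degenerate, so the last term can be any sufficiently
small linear function of $Q_i$. Bosonic Yang--Mills matrix models of finite
rank therefore obey (III), and their error is at most $\exp(-cK^{1/4})$. With a
positive mass term they obey (II), and the bound improves to $\exp(-cK^{1/2})$.

\section{Saturation and exact eigenvalues}
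\label{s:Sat}

From now on $d=1$, so that (I) holds and all eigenvalues are simple. We fix an
eigenvalue $E$ with a real normalized eigenfunction $\psi$, and write
$\partial=\ii p$. The function $\psi$ is entire of finite order, and its zeros
are simple.

\subsection{Saturating states}

The inequality $\omega(A^*A)\geq0$ is saturated by $\psi$ if $A\psi=0$. This
is trivially so for $A\in{\cal A}(H-E)$, and modulo such elements every $A$ has
a unique form $f(q)+g(q)\partial$. The precise meaning of property (a) is thus
that
\begin{equation}\label{Sat}
 f\psi+g\psi'=0
\end{equation}
for polynomials $f$ and $g$ that are not both zero. Equivalently, one of the
reduced moment matrices $M_J'$ of \cite{BGK}, which are built from operators at
most linear in $p$, is singular.

If (\ref{Sat}) holds, then $g\neq0$, and every complex zero of $\psi$ is a zero
of $g$. If $\psi$ has only finitely many zeros, Hadamard's factorization
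theorem gives
\begin{equation}\label{QES}
 \psi=Pe^{-\Phi}
\end{equation}
with polynomials that may be chosen real. Conversely, (\ref{QES}) is
annihilated by
\[
 A_0=P\partial+P\Phi'-P'\,.
\]
Properties (a) and (b) are therefore equivalent, and they fail exactly when
$\psi$ has infinitely many complex zeros. States of the form (\ref{QES}) are
familiar from quasi-exactly solvable models \cite{Turbiner}. Normalizability
requires $\Phi$ to have even degree and a positive leading coefficient.

\subsection{Exactness from first-order operators}

We now show that (b) implies (c). Let $D=\partial+\Phi'$. Inserting
(\ref{QES}) in the eigenvalue equation gives
$(V-E)P=P''-2P'\Phi'-P\Phi''+P\Phi'^2$, and therefore
\begin{equation}\label{Factor}
 D^*A_0=P(H-E)\,.
\end{equation}

We need a real polynomial $h$ such that
\begin{equation}\label{h}
 Dh+hD^*=h'+2\Phi'h\geq1\qquad\mbox{on }{\mathbb R}\,.
\end{equation}
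Choose $x_0>0$ with $x\Phi'(x)\geq0$ for $|x|\geq x_0$. The function
$2e^{-2\Phi}\int_0^xe^{2\Phi}$ solves $h'+2\Phi'h=2$. Approximating it in $C^1$,
we find a polynomial with $h'+2\Phi'h\geq3/2$ for $|x|\leq3x_0$. Now add
$(x/2x_0)^{2j+1}$. The contribution of this term to $h'+2\Phi'h$ is
non-negative for $|x|\geq x_0$. As $j\to\infty$, it tends to zero uniformly for
$|x|\leq x_0$, and it eventually exceeds any given polynomial for
$|x|\geq3x_0$. Thus (\ref{h}) holds for large $j$.

Let $\omega$ be an eigenstate of order $K$ with $\lambda\in I$, and put
$w=A_0\Omega$. By (\ref{Factor}), $D^*w=(\lambda-E)P\Omega$ up to a null
vector. Equations (\ref{One}) and (\ref{h}) give
\[
 \|w\|^2\leq2\,{\rm Re}\langle hw,D^*w\rangle
 =2(\lambda-E)\,{\rm Re}\langle w,hP\Omega\rangle\,,
\]
so that $\|w\|\leq C|\lambda-E|$ by (\ref{Words}).

Since $P$ has simple zeros, $P$ and $P'-P\Phi'$ are coprime. By B\'ezout's
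identity there is an element $B=f+g\partial$ with $B\psi=e^{-\Phi}$. It obeys
\begin{equation}\label{Exact}
 |\lambda-E|\,|\langle B\Omega,P\Omega\rangle|=|\langle DB\Omega,w\rangle|
 \leq C|\lambda-E|\,\|DB\Omega\|\,.
\end{equation}
By (\ref{MainA}), as $K\to\infty$ and uniformly in $\omega$,
\[
 \langle B\Omega,P\Omega\rangle\to\int P^2e^{-2\Phi}{\rm d}x=1\,,\qquad
 \|DB\Omega\|\to\|De^{-\Phi}\|=0\,.
\]
For large $K$, (\ref{Exact}) therefore forces $\lambda=E$, which is (c).

This argument requires neither shape invariance nor knowledge of any other
level. It applies, for instance, to the sextic eigenstates for which \cite{ZK}
showed that $\omega(q^2)$ is not determined at any finite order. Their energies
are determined at finite order nevertheless.

\section{Anharmonic oscillators without saturation}
\label{s:Anh}

Assume now that $\psi$ has infinitely many complex zeros. We will construct
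eigenstates of order $K$ for all $\lambda$ close to $E$. A deformation that
preserves the moment recurrence was used at fixed energy in \cite{ZK}. Here we
vary the energy, and we estimate how far positivity persists. In this section,
$N=2mK$ and $R=N^{1/(m+1)}$, and constants may depend on $E$.

\subsection{Recurrence relations}

Define a linear functional $\mu$ on polynomials by the standard relation
\cite{HHK}
\begin{equation}\label{Rec}
 \mu\left(h'''-4(V-\lambda)h'-2V'h\right)=0\qquad\mbox{for all }h\,,
\end{equation}
with initial values $\mu_j:=\mu(x^j)=\int x^j\psi^2{\rm d}x$ for $j\leq2m-2$.
The choice $h=x^t$ determines $\mu_{t+2m-1}$ as a real polynomial in $\lambda$.
At $\lambda=E$ we recover the moments of $\psi^2$. For complex $\lambda$ with
$|\lambda-E|\leq1$, the recurrence gives
\[
 |\mu_j|\leq C\sum_{i=1}^{2m}|\mu_{j-i}|+Cj^2|\mu_{j-2m-2}|\,,
\]
where terms with negative indices are omitted. By induction,
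$|\mu_j|\leq(CR)^j$ for $j\leq2N+2m$. Cauchy's estimate in $\lambda$ then
implies, for the same $j$,
\begin{equation}\label{Lip}
 |\mu_j(\lambda)-\mu_j(E)|\leq2|\lambda-E|(CR)^j\qquad(|\lambda-E|\leq1/2)\,.
\end{equation}

For real $\lambda$, let ${\cal A}$ act on pairs of polynomials by
\[
 q(f,g)=(xf,xg)\,,\qquad\partial(f,g)=(f'+(V-\lambda)g,\,f+g')\,.
\]
The pair ${\bf e}=(1,0)$ obeys $H{\bf e}=\lambda{\bf e}$. We introduce the
Hermitian form
\begin{equation}
 \langle(f,g),(\tilde f,\tilde g)\rangle_{\lambda}=\mu(\bar f\tilde f)
 +\mu^{(1)}(\bar f\tilde g+\bar g\tilde f)+\mu^{(2)}(\bar g\tilde g)\,,
\end{equation}
where $\mu^{(1)}(h)=-\frac12\mu(h')$ and
$\mu^{(2)}(h)=\mu(\frac12h''-(V-\lambda)h)$. Then $q$ is symmetric. The
operator $\partial$ is antisymmetric provided that
\[
 \mu(h')+2\mu^{(1)}(h)\,,\quad
 \mu^{(1)}(h')+\mu^{(2)}(h)+\mu((V-\lambda)h)\,,\quad
 \mu^{(2)}(h')+2\mu^{(1)}((V-\lambda)h)
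\]
vanish for all $h$. The first two do so by definition, and the third by
(\ref{Rec}). Consequently,
$\omega_{\lambda}(A)=\langle{\bf e},A{\bf e}\rangle_{\lambda}$ is a normalized
Hermitian functional on all of ${\cal A}$ that solves the eigenvalue equation,
and $\omega_{\lambda}(A^*A)=\langle A{\bf e},A{\bf e}\rangle_{\lambda}$.

For $A\in{\cal A}_K$, both entries of $A{\bf e}$ have degree at most $N$. It is
therefore enough to establish positivity of
$Q_{\lambda}=\langle(f,g),(f,g)\rangle_{\lambda}$ for
\begin{equation}\label{Norm}
 \deg f,\ \deg g\leq N\,,\qquad\max_{|z|\leq R}(|f(z)|+|g(z)|)=1\,.
\end{equation}
The coefficients of $x^j$ in $f$ and $g$ are then at most $R^{-j}$ in modulus,
and (\ref{Lip}) gives
\begin{equation}\label{Pert}
 |Q_{\lambda}-Q_E|\leq|\lambda-E|e^{CN}\,,\qquad
 Q_E=\int_{\mathbb R}|\varphi|^2{\rm d}x\,,\qquad\varphi=f\psi+g\psi'\,.
\end{equation}

\subsection{Positivity}

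We will show that (\ref{Norm}) implies
\begin{equation}\label{Gap}
 Q_E\geq e^{-CN}\,,
\end{equation}
which limits how nearly $\psi$ can saturate an uncertainty relation. The reason
is that $\psi$ has more complex zeros than a polynomial of degree $N$ can
approximate.

\subsubsection{Complex zeros}

We use two classical results. First, if a non-zero solution of
$\psi''=(V-E)\psi$ has infinitely many zeros, their number in $|z|\leq T$ is
asymptotic to a positive multiple of $T^{m+1}$ \cite{Hille,GHZ}. Second,
Cartan's lemma \cite{Levin} states that for $N'$ complex numbers $z_i$ and
$t_0>0$, we have $\prod_i|z-z_i|\geq(t_0/e)^{N'}$ outside at most $N'$ discs
whose radii add up to at most $2t_0$.

By the first result, we can choose $T=CR\geq R$ such that $\psi$ has more than
$17N$ zeros in $|z|\leq T$. Choose $M=CR^m\geq1$ with $M^2\geq|V-E|$ on
$|z|\leq10T$. The vector $y=(M\psi,\psi')$ obeys $|y'|\leq M|y|$ there. Since
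$MT\leq CN$, it follows that
\begin{equation}\label{Gron}
 |y(z')|\leq e^{M|z-z'|}|y(z)|\,,\qquad e^{-CN}\leq|y(z)|\leq e^{CN}
 \qquad(|z|,|z'|\leq10T)\,.
\end{equation}

These bounds prevent zeros from clustering. Take a closed disc with center
$|z_0|\leq2T$ and radius $1/M\leq t\leq T$, on which $|\psi|$ is maximal at
$z_1$. Cauchy's estimate gives $|y(z_0)|\leq2M|\psi(z_1)|$. By (\ref{Gron}),
$|\psi(z)|\leq2e^{5Mt}|\psi(z_1)|$ for $|z-z_1|\leq4t$. Jensen's formula then
allows at most $1+8Mt$ zeros in $|z-z_1|\leq2t$, which contains the original
disc. Enlarging smaller discs to radius $1/M$, we see that any disc with center
$|z_0|\leq2T$ and radius $t\leq T$ contains at most $9+8Mt$ zeros.

Now let $h\neq0$ be a polynomial of degree at most $N$. Apply Cartan's lemma to
its roots with $|z_i|\leq2T$, using $t_0=\min(T/2,N/2M)\geq cT$. The exceptional
discs that meet $|z|\leq T$ contain at most $9N+16Mt_0\leq17N$ zeros of $\psi$.
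Some zero $z_*$ of $\psi$ with $|z_*|\leq T$ thus lies outside all of them. For
$|z|\leq T$, the roots just considered obey $|z-z_i|\leq3T$, and the remaining
roots obey $|z-z_i|\leq3|z_*-z_i|$. Therefore,
\begin{equation}\label{Sample}
 |h(z_*)|\geq\left(\frac{t_0}{3eT}\right)^N\max_{|z|\leq T}|h|
 \geq e^{-CN}\max_{|z|\leq T}|h|\,.
\end{equation}

\subsubsection{The real axis}

At a zero of $\psi$ we have $\varphi=g\psi'$, $\varphi'=(f+g')\psi'$ and
$|\psi'|\geq e^{-CN}$. Applying (\ref{Sample}) to $h=g$ and to $h=f+g'$, we
obtain
\[
 \max_{|z|\leq T}|g|\leq e^{CN}\max_{|z|\leq T}|\varphi|\,,\qquad
 \max_{|z|\leq T}|f+g'|\leq e^{CN}\max_{|z|\leq T}|\varphi'|\,.
\]
On the same disc, $\max|g'|\leq(N/T)\max|g|$ by Bernstein's inequality. With
Cauchy's estimate for $\varphi'$ and the normalization (\ref{Norm}), it follows
that $\max_{|z|\leq2T}|\varphi|\geq e^{-CN}$.

On the other hand, $|\varphi|\leq e^{CN}$ for $|z|\leq4T$ by (\ref{Norm}) and
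(\ref{Gron}). The two-constants theorem for this disc, slit along $[-T,T]$,
gives
\[
 \max_{|z|\leq2T}|\varphi|\leq
 \Bigl(\max_{[-T,T]}|\varphi|\Bigr)^{\vartheta}e^{(1-\vartheta)CN}\,,
\]
where $0<\vartheta<1$ is an absolute constant by scale invariance. Hence
$|\varphi|\geq e^{-CN}$ at some point of $[-T,T]$. Since
$|\varphi'|\leq e^{CN}$ on $[-2T,2T]$, half of this bound persists on an
interval of length $e^{-C'N}$. This proves (\ref{Gap}).

\subsection{Allowed energies}

By (\ref{Pert}) and (\ref{Gap}), $\omega_{\lambda}$ is an eigenstate of order
$K$ whenever $|\lambda-E|\leq e^{-CK}$. This is the first inclusion in
(\ref{Width}), and the second follows from (\ref{Main}). In particular, (c)
fails whenever (b) fails, which completes the proof of the equivalence.

If $\psi=Pe^{-\Phi}$, comparison of leading terms shows that $\deg\Phi=m+1$,
which must be even. For potentials of degree $4,8,12,\ldots$, the bounds
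(\ref{Width}) therefore hold at every level. For the quartic oscillator, the
determinants that were found in \cite{BGK} to vanish to a given perturbative
order are strictly positive at every positive coupling.

The lower bound extends to higher dimensions. The product of $\omega_{\lambda}$
with exact eigenstates of $d-1$ further oscillators is an eigenstate of order
$K$ of the total Hamiltonian, because its moment matrix is a principal
submatrix of a tensor product of positive semidefinite matrices. The potential
$V=\sum_jq_j^4$ thus shows that the power of $K$ in (\ref{Main}) is optimal in
case (I) for every $d$.

\section{Discussion}

We have shown that finitely many algebraic conditions determine ground states
and excited states with a controlled error. For potentials of type (I), the
order of moments needed grows at most linearly with the number of digits
required of an eigenvalue. In one dimension this linear growth is also
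necessary, unless the eigenstate saturates an uncertainty relation, in which
case a finite order gives the exact energy. The connection between saturation
and eigenvalues found in \cite{BGK} for the harmonic oscillator thus becomes a
criterion for all confining polynomial potentials on the line. For these
potentials it also justifies, level by level, the test of solvability proposed
in \cite{AM}.

The results are unchanged if one adds all stationarity conditions
$\omega([H,A])=0$ that are visible at order $K$, as is done in \cite{ZK}. Such
conditions can only reduce the set of solutions, and they are obeyed by exact
eigenstates and by the functionals $\omega_{\lambda}$.

Some questions remain open. We have not matched the two constants in
(\ref{Width}), and we do not know whether the power $\ell/m$ is optimal for
$\ell<m$. For degenerate levels, we have shown that the operator $\rho$ in
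(\ref{MainA}) approaches the set of density matrices, but not how fast.
Finally, our estimates hold in bounded energy ranges and for a fixed number of
degrees of freedom, so that they do not cover the large-rank limit of matrix
models.

\begin{thebibliography}{99}

\bibitem{BGK} M.~Bojowald, J.~Guglielmon and M.~van Kuppeveld, Moments and
saturation properties of eigenstates, arXiv:2012.10321.

\bibitem{AMY} Y.~Aikawa, T.~Morita and K.~Yoshimura, Bootstrap method in
harmonic oscillator, arXiv:2109.08033.

\bibitem{Paradox} M.~Navascu\'es, A.~Garc\'{\i}a-S\'aez, A.~Ac\'{\i}n,
S.~Pironio and M.~B.~Plenio, A paradox in bosonic energy computations via
semidefinite programming relaxations, New J.\ Phys.\ 15 (2013) 023026.

\bibitem{Handy} C.~R.~Handy and D.~Bessis, Rapidly convergent lower bounds for
the Schr\"odinger-equation ground-state energy, Phys.\ Rev.\ Lett.\ 55 (1985)
931.

\bibitem{HHK} X.~Han, S.~A.~Hartnoll and J.~Kruthoff, Bootstrapping matrix
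quantum mechanics, Phys.\ Rev.\ Lett.\ 125 (2020) 041601.

\bibitem{BH} D.~Berenstein and G.~Hulsey, Bootstrapping simple QM systems,
arXiv:2108.08757.

\bibitem{BDDJK} J.~Bhattacharya, D.~Das, S.~K.~Das, A.~K.~Jha and M.~Kundu,
Numerical bootstrap in quantum mechanics, arXiv:2108.11416.

\bibitem{BG} D.~Berenstein and P.~Garcia Martinez, An asymptotic bootstrap
method and its applications to Hermitian matrix models, arXiv:2606.30895.

\bibitem{Keren} D.~Keren, Stationarity is not enough: tightness of the quantum
mechanical bootstrap and the copositive cone, arXiv:2608.07047.

\bibitem{KZ} D.~Keren and Y.~Zhou, Strict non-tightness of the level-3 quantum
bootstrap for a coupled three-dimensional double well, at an excited
eigenstate, arXiv:2610.03362.

\bibitem{ZK} Y.~Zhou and D.~Keren, Convergence without finite exactness in the
eigenstate quantum bootstrap, arXiv:2610.07775.

\bibitem{AM} Y.~Aikawa and T.~Morita, Bootstrapping shape invariance: numerical
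bootstrap as a detector of solvable systems, arXiv:2504.08586.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon,
{\em Schr\"odinger Operators} (Springer, 1987).

\bibitem{Agmon} S.~Agmon, {\em Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations} (Princeton University Press, 1982).

\bibitem{Reznick} B.~Reznick, Uniform denominators in Hilbert's seventeenth
problem, Math.\ Z.\ 220 (1995) 75.

\bibitem{Simon} B.~Simon, Some quantum operators with discrete spectrum but
classically continuous spectrum, Ann.\ Phys.\ 146 (1983) 209.

\bibitem{Turbiner} A.~V.~Turbiner, One-dimensional quasi-exactly solvable
Schr\"odinger equations, Phys.\ Rep.\ 642 (2016) 1.

\bibitem{Hille} E.~Hille, {\em Lectures on Ordinary Differential Equations}
(Addison-Wesley, 1969), Section~7.4.

\bibitem{GHZ} G.~G.~Gundersen, J.~Heittokangas and A.~Zemirni, Asymptotic
integration theory for $f''+P(z)f=0$, arXiv:2008.10262.

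\bibitem{Levin} B.~Ya.~Levin, {\em Lectures on Entire Functions} (American
Mathematical Society, 1996), Lecture~11.

\end{thebibliography}

\end{document}
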